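\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{pict2e}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newcommand{\Reals}{{\mathbb{R}}}
\newcommand{\Ex}{{\mathbb{E}}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}}
\newcommand{\proof}{\noindent{\bf Proof.\ }}

\begin{document}
\title{Linear Route-Lengths in Connected Spatial Networks:\\ a Proof Without Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous proved that a connected, translation-invariant network on planar Poisson points has linear mean route-lengths, provided that in a large square the roads which do not depend on the outside link all but a vanishing fraction of the points. His proof uses oriented percolation on six lattices. We give a short elementary proof of the same theorem, for all moments. Four overlapping squares make a circuit around a given point, and trying this at independent scales gives a circuit whose size has all moments finite. The triangle inequality does the rest. The argument also bounds the route-length between two planted points.
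\end{abstract}

\section{Introduction}
\label{sec-INT}
Scatter cities at random over the plane and link them by roads. A basic test of the resulting network is whether the distance by road between two far-apart cities is, on average, within a constant factor of the straight-line distance; see \cite{AS} for examples and motivation. Aldous \cite{A1} found a general condition under which a network passes this test. The purpose of this note is to give a simpler proof of his theorem.

We keep the setting and vocabulary of \cite{A1}. The {\em cities} are the points of a rate $1$ Poisson process $\Xi$ on $\Reals^2$. A deterministic, translation-invariant rule, which may inspect the whole configuration, decides which pairs of cities are joined by a straight {\em road}. Crossings count as junctions, so a {\em route} is a polygonal path made of finitely many pieces of roads. Almost surely, every two cities are required to be joined by a route. Such a model is called a {\em CIDRPP} network (connected, invariant, deterministic rule, Poisson process).

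\subsection{The linearity property}
Let $\ell(p,q)$ be the infimum of the lengths of routes from $p$ to $q$. This makes sense for any two points lying on roads, whether or not they are cities, and it obeys the triangle inequality.

For a closed square $S$ with sides parallel to the axes, let $\GG(S)$ consist of the cities in $S$ and those roads between them which the rule builds for {\em every} configuration of cities outside $S$. Let $N^0(S)$ be the number of cities in $S$ left out of a largest component of $\GG(S)$. Thus $\GG(S)$ is part of the full network, and $N^0(S)$ is a function of $\Xi\cap S$ alone. (As in \cite{A1}, measurability of $\ell$ and $N^0$ is understood.) Put $N^0_L=N^0([0,L]^2)$. The hypothesis, called {\em asymptotic essential connectedness}, is
\begin{equation}
\Ex N^0_L=o(L^2)\quad\mbox{as } L\to\infty .
\label{AC}
\end{equation}

\begin{Theorem}[Aldous \cite{A1}]
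\label{T1}
Suppose a CIDRPP network satisfies (\ref{AC}). For each $k\ge1$ and all bounded Borel sets $A,B\subset\Reals^2$ there is a constant $C<\infty$ such that
\begin{equation}
\Ex\sum_{\xi\in\Xi\cap A}\ \sum_{\xi'\in\Xi\cap(z+B)}\ell^k(\xi,\xi')\ \le\ C(1+|z|)^k,
\qquad z\in\Reals^2 .
\label{lin}
\end{equation}
\end{Theorem}
The case $k=1$ gives the {\em linearity property}, which is Theorem 1 of \cite{A1}, and the general case is Corollary 2 there. The proof is in section \ref{sec-proof}. Section \ref{sec-planted} extends it to cities planted at prescribed positions.

\subsection{Remarks}

\noindent{\bf 1.} The proof in \cite{A1} fixes one large block size and invokes a contour estimate for $1$-dependent oriented percolation \cite{Du}. It builds infinite oriented paths in six affine lattices, and arranges for paths from different lattices to cross, both to make long routes and to make circuits around their endpoints. We use no percolation estimate and no lattice, and we need no separate construction of long routes.

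\smallskip\noindent{\bf 2.} Two ideas are taken from \cite{A1}, and proved again below in the form we need. One is that the largest components of overlapping squares share a city. The other is that, in a connected network, a circuit gives a crude bound on route-lengths inside it. Looking for circuits in disjoint annuli is a classical device going back to Harris \cite{Ha}; Kesten and Zhang \cite{KZ} use it in first-passage percolation. Surrounding points by circuits to obtain subadditive quantities with finite moments is an idea of Cox and Durrett \cite{CD}. What we add is the observation that these ingredients suffice: although (\ref{AC}) comes with no rate, independence of the annuli turns it into a tail bound smaller than any power.

\smallskip\noindent{\bf 3.} The closest later work known to us is by Hirsch, Neuh\"auser, Gloaguen and Schmidt \cite{HNGS}. They prove linear growth, with sub-exponential error probabilities, for a large family of connected graphs in $\Reals^d$, under quantitative hypotheses different from (\ref{AC}). Our argument gives moments only, and is specific to the plane.

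\smallskip\noindent{\bf 4.} Condition (\ref{AC}) is checked in \cite{A1} for the relative neighborhood graph, and we do not revisit that application. The case $k=2$ of (\ref{lin}) is the moment hypothesis of the shape theorem in \cite{A2}.

\section{Proof of Theorem \ref{T1}}
\label{sec-proof}
We surround a given point by a circuit, inside which all route-lengths are at most a random variable $W$ with all moments finite. Doing this at about $|z|$ points along the segment from $0$ to $z$ bounds $\ell(\xi,\xi')$ by a sum of about $|z|$ copies of $W$. The copies are dependent, but that does not matter for (\ref{lin}).

Write $N(D)$ for the number of cities in a set $D$, and $Q_r=[-5r,5r]^2$.

\subsection{The block construction}
\label{sec-block}
For $r>0$ let $S_1,S_2,S_3,S_4$ be the squares of side $4r$ centered at $(3r,0)$, $(0,3r)$, $(-3r,0)$, $(0,-3r)$, with indices read modulo $4$. They lie in the annulus $\{y: r\le\|y\|_\infty\le5r\}$, and each $S_i\cap S_{i+1}$ is an $r\times r$ square. See Figure 1.

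\begin{center}
\setlength{\unitlength}{0.22in}
\begin{picture}(10,10.4)(-5,-5.2)
\polygon(1,-2)(5,-2)(5,2)(1,2)
\polygon(-2,1)(2,1)(2,5)(-2,5)
\polygon(-5,-2)(-1,-2)(-1,2)(-5,2)
\polygon(-2,-5)(2,-5)(2,-1)(-2,-1)
\put(4.05,-0.2){$S_1$}
\put(-0.35,4.1){$S_2$}
\put(-4.8,-0.2){$S_3$}
\put(-0.35,-4.6){$S_4$}
\put(0,0){\circle*{0.12}}
\put(0.15,-0.5){$0$}
\put(1.5,1.5){\circle*{0.3}}
\put(-1.5,1.4){\circle*{0.3}}
\put(-1.5,-1.5){\circle*{0.3}}
\put(1.4,-1.5){\circle*{0.3}}
\linethickness{1.3pt}
\polygon(1.5,1.5)(0.6,3.2)(-0.4,2.4)(-1.1,3.0)(-1.5,1.4)(-3.4,0.9)(-2.6,-0.2)(-3.3,-1.0)(-1.5,-1.5)(-0.8,-3.4)(0.7,-2.8)(1.4,-1.5)(3.5,-1.1)(2.7,0.1)(3.6,1.0)
\end{picture}

{\bf Figure 1.} {\small The four squares, the cities $c_i$ in their overlaps, and the circuit.}
\end{center}

Call the scale $r$ {\em good} if
\begin{equation}
N(S_i\cap S_{i+1})>N^0(S_i)+N^0(S_{i+1}),\qquad i=1,2,3,4 .
\label{good}
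\end{equation}
This event depends only on the cities in the annulus. It occurs if each overlap has more than $r^2/2$ cities and each $N^0(S_i)$ is less than $r^2/4$. So the inequalities of Chebyshev and Markov, with (\ref{AC}), give
\begin{equation}
\eps(r):=P(r\mbox{ is not good})\le\frac{16}{r^2}+\frac{16\,\Ex N^0_{4r}}{r^2}\ \to\ 0
\quad\mbox{as } r\to\infty .
\label{eps}
\end{equation}

Suppose $r$ is good, and choose a largest component of each $\GG(S_i)$. By (\ref{good}), some city $c_i\in S_i\cap S_{i+1}$ belongs to the chosen components of both squares. Join $c_{i-1}$ to $c_i$ by a route in $\GG(S_i)$. The four routes form a closed route $\Gamma$, which we call the {\em circuit}; it may intersect itself. Define its {\em hull} $H$ to be the union of $\Gamma$ and the bounded components of $\Reals^2\setminus\Gamma$. Then $H$ is closed, and
\begin{equation}
\mbox{a connected set which meets $H$ but not $\Gamma$ is contained in $H$.}
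\label{trap}
\end{equation}
The four routes lie in turn in the half-planes $y_1\ge r$, $y_2\ge r$, $y_1\le-r$, $y_2\le-r$, so $\Gamma$ winds once around each point of $(-r,r)^2$. Also $\Gamma\subset Q_r$. Hence
\begin{equation}
(-r,r)^2\subset H\subset Q_r .
\label{hull}
\end{equation}

\subsection{Local routes}
\label{sec-local}
The first lemma is deterministic, and holds whenever the network is connected.

\begin{Lemma}
\label{L-local}
If $r$ is good, then any two points $p,q\in H$ lying on roads satisfy
\[ \ell(p,q)\le 15\,r\,N(Q_r)^2 . \]
\end{Lemma}
\proof
Put $N=N(Q_r)\ge4$. Call a road {\em internal} if both its ends are in $Q_r$. There are at most $\binom N2$ internal roads, and $\Gamma$ runs along internal roads.

By connectedness there is a chain of roads $e_1,\ldots,e_m$, each meeting the next, such that $p\in e_1$ and $e_m$ is the first to meet $\Gamma$. By (\ref{trap}), the union of $e_1,\ldots,e_{m-1}$ lies in $H\subset Q_r$, so these roads are internal. Thus $p$ is joined to $\Gamma$ by internal roads and the one extra segment $e_m\cap Q_r$. The same goes for $q$.

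So $p$ and $q$ are joined within a union of at most $\binom N2+2\le N^2$ segments of road, each of length at most $\mathrm{diam}\,Q_r<15r$. No segment need be used twice.
\qed

\medskip
Now fix $a\ge2$ such that $A\cup B\subset(-a,a)^2$, and try the scales $r_j=6^ja$ one after another. Set
\[ J=\min\{j\ge0: r_j\mbox{ is good}\},\qquad W=15\,r_J\,N(Q_{r_J})^2 . \]

\begin{Lemma}
\label{L-moments}
$J$ is almost surely finite, and $\Ex W^k<\infty$ for every $k\ge1$.
\end{Lemma}
\proof
The annuli at the scales $r_j$ are disjoint, so the trials are independent. Given $0<\delta<1$, use (\ref{eps}) to choose $j_0$ with $\eps(r_i)\le\delta$ for all $i\ge j_0$. Then
\begin{equation}
P(J\ge j)=\prod_{i<j}\eps(r_i)\le\delta^{\,j-j_0},\qquad j\ge0 ,
\label{tail}
\end{equation}
and in particular $J<\infty$ almost surely. Since $N(Q_{r_j})$ is Poisson with mean $100r_j^2$, we have $\Ex N(Q_{r_j})^{4k}=O(r_j^{8k})$. By the Cauchy--Schwarz inequality,
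\begin{equation}
\Ex W^k\le\sum_{j\ge0}(15r_j)^k\left(\Ex N(Q_{r_j})^{4k}\right)^{1/2}P(J\ge j)^{1/2}
\le C_{a,k}\sum_{j\ge0}6^{5kj}\,\delta^{(j-j_0)/2}.
\label{series}
\end{equation}
This is finite if we take $\delta<6^{-10k}$.
\qed

\subsection{Completing the proof}
\label{sec-global}
Given $z$, put $n=\lfloor|z|\rfloor+1$ and $x_i=iz/n$ for $0\le i\le n$. Carry out the construction with $x_i$ in place of the origin. The first good scale gives a circuit $\Gamma_i$, its hull $H_i$, and a bound $W_i$ on the route-length between any two points of $H_i$ lying on roads. By translation invariance each $W_i$ is distributed as $W$. By (\ref{hull}) we have $H_i\supset x_i+(-a,a)^2$, so
\[ A\subset H_0,\qquad z+B\subset H_n,\qquad x_i\in H_{i-1}\cap H_i\quad(1\le i\le n). \]

For $1\le i\le n$ let $p_i$ be a point of $\Gamma_{i-1}\cup\Gamma_i$ nearest to $x_i$; it lies on a road. The straight segment from $x_i$ to $p_i$ meets neither circuit before reaching $p_i$. By (\ref{trap}), and because hulls are closed, $p_i\in H_{i-1}\cap H_i$. For cities $\xi\in A$ and $\xi'\in z+B$, the triangle inequality along $\xi,p_1,\ldots,p_n,\xi'$ now gives
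\begin{equation}
\ell(\xi,\xi')\le W_0+W_1+\cdots+W_n .
\label{chain}
\end{equation}
By the inequalities of H\"older and Minkowski, the left side of (\ref{lin}) is therefore at most
\[
\Ex\Big[N(A)\,N(z+B)\Big(\sum_{i=0}^nW_i\Big)^k\Big]
\le\|N(A)\|_3\,\|N(B)\|_3\,(n+1)^k\,\|W\|_{3k}^k .
\]
Here $n+1\le|z|+2$, and $\|W\|_{3k}<\infty$ by Lemma \ref{L-moments}. This proves Theorem \ref{T1}.
\qed

\section{Planted cities}
\label{sec-planted}
For $z\neq0$, apply the rule to $\Xi\cup\{0,z\}$ and let $T_z$ be the route-length from $0$ to $z$ in the resulting network. Aldous \cite{A1} first proposes $\Ex T_z=O(|z|)$ as the definition of linearity. He then passes to the summed form (\ref{lin}), because a non-local rule makes the planted form hard to handle. In the argument above, a planted city spoils at most one scale around each center, so the planted form costs little more. We do need the planted network to be connected. (By the Mecke formula, this holds almost surely for Lebesgue-almost every $z$.)

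\begin{Proposition}
\label{P-planted}
Suppose a CIDRPP network satisfies (\ref{AC}). For each $k\ge1$ there is a constant $C<\infty$ such that
\[ \Ex T_z^k\le C(1+|z|)^k \]
for every $z\ne0$ for which the network on $\Xi\cup\{0,z\}$ is almost surely connected.
\end{Proposition}
\proof
Take $a=2$, and $x_0,\ldots,x_n$ as in section \ref{sec-global}. Of the disjoint annuli around $x_i$, at most two contain a planted city, and which ones do is not random. Skip these, and use the first remaining scale that is good for $\Xi$. Its four squares contain no planted city, so by the definition of $\GG(S)$ its circuit is present in the planted network. Lemma \ref{L-local} applies to that network and gives a bound $W_i'$, defined like $W_i$ but at this scale and with the count of cities increased by $2$.

The product in (\ref{tail}) loses at most two factors, so it is at most $\delta^{\,j-j_0-2}$. Hence (\ref{series}), with a larger constant, bounds $\Ex(W_i')^k$ uniformly in $i$ and $z$. As in (\ref{chain}) we have $T_z\le W_0'+\cdots+W_n'$, and Minkowski's inequality finishes the proof.
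\qed

\end{document}
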